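\documentclass[envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\DeclareMathOperator{\opt}{OPT}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ex}[1]{\langle #1\rangle}
\spnewtheorem{observation}[theorem]{Observation}{\bfseries}{\itshape}
\let\doendproof\endproof
\renewcommand\endproof{\qed\doendproof}

\title{A Polylogarithmic Approximation for\\
Block Crossings in Arbitrary Storylines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A storyline visualization draws $k$ characters as curves that run from left to
right, so that the participants of each of $n$ meetings are consecutive when the
meeting takes place. A block crossing exchanges two adjacent bundles of curves.
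Van Dijk et al.\ proposed to minimize the number of block crossings. Their
approximation ratio grows polynomially with the size of the meetings and with
the number of times that a meeting is repeated.

We give a randomized $O(\log^{5.5}(kn))$-approximation algorithm for all
storylines, with no restriction on meeting sizes or repetitions. The algorithm
also handles a prescribed start permutation, simultaneous meetings, and two-sided
tanglegrams of arbitrary trees. A constant ratio is not to be expected: already
for meetings of size~2, the problem is at least as hard to approximate as
\textsc{Min UnCut}.
\end{abstract}

\section{Introduction}

Storyline visualizations show who interacts with whom as a story unfolds. Time
runs from left to right, every character is a curve, and the curves of a group
of characters come together whenever the group meets. Munroe's charts of movie
plots~\cite{munroe} made such drawings popular.

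Since the groups change, curves must cross. When a whole bundle of parallel
curves crosses another bundle, a reader sees one event, however many curves are
involved. This suggests counting \emph{block crossings}. Minimizing their number
is NP-hard~\cite{source}, so the central algorithmic question is how well the
minimum can be approximated. We show that a polylogarithmic ratio can be achieved
for every storyline.

\paragraph{Previous Work.}
Tanahashi and Ma~\cite{tm} formulated design criteria for automatic storyline
layouts. For pairwise crossings, Kostitsyna et al.~\cite{kostitsyna} gave an
algorithm that is fixed-parameter tractable in the number of characters. Later
work treats integer programs~\cite{gronemann,ilp} and the extension of partial
layouts~\cite{extension}.

Block crossings were first studied for metro maps~\cite{metro}. Van Dijk et
al.~\cite{source} introduced them for storylines. Besides NP-hardness and exact
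algorithms, they obtained an $O(cd^4)$-approximation for instances in which
meetings have at most $d$ participants and occur at most $c$ times. Their
algorithm keeps one permutation and returns to it after every meeting. A
subsequent paper~\cite{sat} computes optimal layouts with a SAT solver. Dobler
and N\"ollenburg~\cite{tangle} gave a $2.25$-approximation for block crossings in
binary tanglegrams in which one of the two leaf orders is fixed.

For general storylines, ratio $k$ is easy to obtain: split the story greedily
into crossing-free phases and reorder all characters between phases. We are not
aware of any published ratio that is asymptotically better.

\paragraph{Problem Definition.}
We use the model of van Dijk et al.~\cite{source}. A \emph{storyline} consists of
a set $C$ of $k\ge2$ \emph{characters} and a sequence $m_1,\dots,m_n$ of $n\ge2$
nonempty subsets of $C$, the \emph{meetings}. A permutation of $C$
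\emph{supports} a meeting if the meeting is an interval in it. A \emph{block
crossing} exchanges two adjacent intervals of a permutation and keeps the order
within each.

\begin{problem}[Storyline Block Crossing Minimization (SBCM)]
Find permutations $\pi^1,\dots,\pi^n$ of $C$, where $\pi^t$ supports $m_t$, and
block crossings that transform each $\pi^t$ into $\pi^{t+1}$. Minimize the total
number of block crossings.
\end{problem}
We write $\opt$ for the minimum. In 2-SBCM, all meetings have size~2.

\paragraph{Our Results.}
Our main result is the following.

\begin{theorem}\label{thm:main}
SBCM admits a randomized polynomial-time approximation algorithm with ratio
$O\bigl(\log^4k\cdot\log n\cdot\sqrt{\log(kn)}\bigr)$.
\end{theorem}

The guarantee has no additive term. We first show that even 2-SBCM is at least as
hard to approximate as \textsc{Min UnCut} (Sect.~\ref{sec:hard}). The reason is
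that a bundle is cheap to move but expensive to turn upside down. Our algorithm
(Sect.~\ref{sec:approx}) shows that, up to polylogarithmic factors, binary
choices of this kind are the only difficulty: it reduces SBCM to one instance of
\textsc{Min 2CNF Deletion}.

The reduction has two ingredients. One expresses the cost of moving between
suitably encoded permutations by clauses with two literals
(Sect.~\ref{sec:tests}). The other is a structure theorem that supplies the
encoding (Sect.~\ref{sec:spines}). From the meetings alone we compute a laminar
family such that \emph{every} solution with $\beta$ block crossings is within
$O(\beta\log^2k)$ block crossings of a permutation in which all sets of the
family are intervals. Open problems are listed in Appendix~\ref{app:open}.

We use several known tools: breakpoints~\cite{bp}, overlap components~\cite{fg},
the closure of circular arcs under crossing~\cite{pc}, and heavy
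paths~\cite{st}. Estimating the number of block moves by local comparisons on
logarithmically many scales is an idea known from string matching~\cite{cm}.
Buchin et al.~\cite{buchin} related \textsc{Min UnCut} to pairwise crossings in
tanglegrams.

\section{Preliminaries}\label{sec:prelim}

The statements in this section are proved in Appendix~\ref{app:prelim}.

\paragraph{Orders.}
We add a \emph{root} character $\rho$ that attends no meeting and use it to close
each permutation into a cycle. From now on, an \emph{order} is a directed cyclic
order of a ground set $V$, and its intervals are \emph{arcs}. A \emph{gap} is a
pair of consecutive characters. It is a \emph{boundary} of $X\subseteq V$ if
exactly one of the two lies in $X$. An order is \emph{valid} for a family of
meetings if all of them are arcs. For $R\subseteq V$, we write $\pi|R$ for the
induced order and call $X\cap R$ the \emph{trace} of $X$ on $R$. The \emph{sides}
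of a meeting are the meeting and its complement.

The \emph{distance} $\delta(\pi,\sigma)$ is the number of characters whose
successors in $\pi$ and $\sigma$ differ. This is a metric. If
$\delta(\pi,\sigma)=D>0$, then $\sigma$ arises by cutting $\pi$ into $D$ arcs and
rearranging them. Rearranging never reverses an arc.

\begin{observation}\label{obs:dist}
A block crossing changes three successors. Conversely, at most
$\delta(\pi,\sigma)$ block crossings transform $\pi$ into $\sigma$, and they can
be found in polynomial time.
\end{observation}

\paragraph{Components.}
Two sets \emph{cross} if they divide $V$ into four nonempty parts. A
\emph{component} $\cC$ of a family of meetings is a connected component of the
crossing relation. Its \emph{atoms} are the maximal sets of characters that no
meeting of $\cC$ separates. We write $U(\cC)$ for the union of its meetings. The
atom $V\setminus U(\cC)$ is the \emph{outer} atom; the others are \emph{inner}
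atoms. The next lemma is standard~\cite{fg,pc}.

\begin{lemma}\label{lem:comp}
\begin{enumerate}[(a)]
\item If the unions of two components intersect, then one of them lies in an
inner atom of the other component. We say that it is \emph{nested} there.
\item Let $\tau$ be valid for a component $\cC$. If both boundaries of an arc of
$\tau$ are boundaries of meetings of $\cC$, then this set is an arc in every
order that is valid for $\cC$.
\end{enumerate}
\end{lemma}

\paragraph{Frames.}
A \emph{frame} $(\pi,r)$ of a family of meetings is an order $\pi$, cut into $r$
arcs called \emph{blocks}, such that each meeting is an arc in some rearrangement
of the blocks. A solution with $\beta$ block crossings yields a frame with
$r\le\max(1,3\beta)$: cut its first order after every character whose successor
ever changes.

A \emph{link} is a gap inside a block. A \emph{run} of a set $X$ is a maximal
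subset of $X$ that is an interval of a block. We write $b(X)$ for the number of
blocks that $X$ meets. Restricting a frame to $R$ gives a frame with $b(R)$
blocks for the traces on~$R$. Two blocks have only one cyclic arrangement, so we
define
\[
\ex r=r \quad\text{if } r\ge3,\qquad \ex r=0\quad\text{otherwise.}
\]

\begin{observation}\label{obs:frame}
Let $(\pi,r)$ be a frame.
\begin{enumerate}[(a)]
\item Every rearrangement $\sigma$ of the blocks has
$\delta(\pi|R,\sigma|R)\le\ex{b(R)}$ for all $R$. In particular, if $b(R)\le2$,
then $\pi|R$ is valid for the traces on $R$.
\item If $r\ge2$, each side of a meeting is an interval of one block, or it
consists of whole blocks, at most one proper prefix of a block, and at most one
proper suffix of a block.
\end{enumerate}
\end{observation}

Let $\cL$ be a laminar family of subsets of $V\setminus\{\rho\}$ that contains
all singletons. The \emph{children} of a non-singleton $X\in\cL$ are its maximal
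proper subsets in $\cL$. Its \emph{branches} are its children and $V\setminus X$.

\begin{lemma}\label{lem:select}
Let $\pi$ be cut into $r$ blocks, and let all members of $\cL$ be arcs of~$\pi$.
For each non-singleton $X\in\cL$, let $R_X$ consist of the first character of
each branch of $X$. Then $\sum_X\ex{b(R_X)}\le3\ex r$.
\end{lemma}

\section{Hardness of Approximation}\label{sec:hard}

In \textsc{Min UnCut}, we two-color the vertices of a graph so as to minimize the
number of monochromatic edges. This problem has no constant-factor approximation
under the Unique Games Conjecture~\cite{khot}. According to a recent
preprint~\cite{uncut}, achieving any constant factor is NP-hard.

\begin{theorem}\label{thm:hard}
An $\alpha$-approximation for 2-SBCM yields a $9\alpha$-approximation for
\textsc{Min UnCut}.
\end{theorem}
\begin{proof}
Let the graph have $m$ edges, no isolated vertices, and optimum $u\ge1$. Orient
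the edges arbitrarily and represent each by a list of $m+1$ new characters, its
\emph{bundle}. For a vertex $v$, let $L_v$ be the concatenation of the bundles of
its outgoing edges and the reversed bundles of its incoming edges. The
\emph{scene} of $v$ is the sequence of all neighboring pairs of $L_v$, repeated
$m^2$ times. The storyline consists of one scene after the other.

Given an optimal coloring, we show $L_v$ forward or backward during its scene,
according to the color of $v$. Lining up the bundles takes at most $2m$ block
crossings in total. Only bundles of monochromatic edges must be reversed, with at
most $m$ block crossings each. Hence $\opt\le 2m+um\le3um$.

Conversely, take a solution with $\beta$ block crossings. If $\beta<m^2$, every
scene has a repetition without a block crossing. There $L_v$ appears forward or
backward, and we color $v$ accordingly. For each monochromatic edge, $m$
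characters of its bundle change their successor. So at most $3\beta/m$ edges are
monochromatic. If $\beta\ge m^2$, every coloring satisfies this bound.
\end{proof}

\section{Approximation Algorithm}\label{sec:approx}

\paragraph{Overview.}
We halve the sequence of meetings recursively and call the resulting time
intervals \emph{windows}. They form a binary tree of depth $\lceil\log_2n\rceil$.
Let $\cF_J$ be the set of meetings in window $J$. The algorithm has four steps.
\begin{enumerate}
\item For each window $J$ and each component of $\cF_J$, compute a \emph{spine}.
This describes a family of orders by Boolean variables.
\item For each window and each of its halves, write down \emph{tests} on these
variables that estimate the cost of the transition.
\item Find an assignment for which few tests fail.
\item Turn the assignment into a solution.
\end{enumerate}

\paragraph{Spines.}
A \emph{spine} of a component is an enumeration $A_1,\dots,A_q$ of its inner
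atoms. Its \emph{layers} are the sets $X_i=A_1\cup\dots\cup A_i$. An order
\emph{follows} the spine if all layers are arcs. Equivalently, starting after the
outer atom, the atom indices first decrease and then increase (weakly). Such an
order need not be valid. By Lemma~\ref{lem:comp}(a), the layers of all components
of a family are laminar. We prove the following in Sect.~\ref{sec:spines}.

\begin{theorem}\label{thm:spines}
Given a family of meetings, we can compute spines for its components in
polynomial time such that, for every frame $(\pi,r)$ of the family, some order at
distance $O(\ex r\log^2k)$ from $\pi$ follows all spines.
\end{theorem}

Given a list of all non-root characters and a bit $y(z)$ for each, we define the
\emph{folded order} $\sigma(y)$ as follows. Start with the empty sequence and go
through the list. Put $z$ at the front if $y(z)=0$ and at the back if $y(z)=1$.
Finally close the cycle with $\rho$.

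For a component $\cC$ with spine $A_1,\dots,A_q$, let $V_\cC$ consist of $\rho$
and new characters $a_1^0,a_1^1,a_2^0,a_2^1,\dots,a_q^0,a_q^1$, listed in this
order. We view the meetings of $\cC$ as subsets of $V_\cC$ by replacing $A_i$ by
its two \emph{copies} $a_i^0,a_i^1$. The \emph{bits of $\cC$} are bits for the
copies, always subject to
\begin{equation}\label{eq:hard}
y(a_i^0)\le y(a_i^1).
\end{equation}
They define a folded order $\sigma_\cC(y)$ of $V_\cC$.

Let $\sigma$ be an order that follows the spine, and read it from the root. For
$i\ge2$, let the \emph{parts} $P_i^0$ and $P_i^1$ consist of the characters of
$A_i$ before and after $X_{i-1}$, respectively. Let $P_1^0=A_1$ and
$P_1^1=\emptyset$. We say that $\sigma$ \emph{realizes} the bits if, for all
$i\ge2$ and $s\in\{0,1\}$,
\[
P_i^s\ne\emptyset\ \Longrightarrow\ y(a_i^s)=s.
\]
In this case, the arc $U(\cC)$ of $\sigma$ arises from $\sigma_\cC(y)$ by
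deleting the root and replacing each copy $a_i^s$ by the arc $P_i^s$. Every
component nested in $\cC$ lies in a single part.

\paragraph{Tests.}
A \emph{test} consists of two sets of literals. It \emph{fails} if both sets
contain a true literal. We prove the following in Sect.~\ref{sec:tests}.

\begin{theorem}\label{thm:tests}
Given a list of $V\setminus\{\rho\}$ and a family of meetings on $V$ with a spine
for each component, we can construct tests on the bits $y$ of the list and the
bits $y'$ of the components in polynomial time, such that the number
$\Phi(y,y')$ of failed tests has the following properties.
\begin{enumerate}[(a)]
\item We can compute in polynomial time an order that realizes all of $y'$ and
has distance $O(\Phi(y,y'))$ from $\sigma(y)$.
\item If $\sigma^*$ realizes all of $y'$, then
$\Phi(y,y')=O\bigl(\delta(\sigma(y),\sigma^*)\log^2|V|\bigr)$.
\end{enumerate}
\end{theorem}

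In Step~1, we apply Theorem~\ref{thm:spines} to each $\cF_J$. Each window gets its
own bits. For Step~2, let $J'$ be a half of $J$, and let $\cC$ be a component of
$\cF_J$. The components of $\cC\cap\cF_{J'}$ are components of $\cF_{J'}$, and
each component of $\cF_{J'}$ occurs in this way for exactly one $\cC$. Their
atoms are unions of atoms of $\cC$, so their spines carry over to $V_\cC$. We
apply Theorem~\ref{thm:tests} to the family $\cC\cap\cF_{J'}$ on $V_\cC$. Let
$\Phi(y)$ be the number of failed tests, summed over all $J$, $J'$, and $\cC$,
where $y$ now comprises all bits.

\paragraph{Bounds and Analysis.}
The next two lemmas show that $\min_y\Phi(y)$ approximates $\opt$.

\begin{lemma}\label{lem:upper}
Given $y$, we can compute a solution with $O(\Phi(y))$ block crossings in
polynomial time.
\end{lemma}
\begin{proof}
For each window $J$ and each component $\cC$ of $\cF_J$, we construct a
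\emph{tour}. This is a solution on $V_\cC$ that starts and ends in
$\sigma_\cC(y)$ and supports $m_t$ at every time $t\in J$ with $m_t\in\cC$. If
$J$ is a single time step, the meeting is the only inner atom, and the tour needs
no block crossing.

Suppose that an order realizes the bits of the components of some family, and
that we have their tours. Then we can run all these tours simultaneously on this
order, letting each copy stand for its part. A block crossing of the tour of
$\cD$ becomes at most one block crossing within $U(\cD)$. It moves the components
nested in $\cD$ without changing them, and it stays inside one part of every
component in which $\cD$ is nested. So the tours do not interfere, all meetings
are supported on time, and we end in the order in which we started.

Now let $J$ have two halves. For each half $J'$ in turn, we move from
$\sigma_\cC(y)$ to the order given by Theorem~\ref{thm:tests}(a), run the tours
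of the components of $\cC\cap\cF_{J'}$, and move back. By
Observation~\ref{obs:dist}, the cost is that of these tours plus $O(1)$ for each
failed test of $(J,J',\cC)$.

Finally, we choose an order of $C\cup\{\rho\}$ that realizes the bits of the
window $[1,n]$ and run the tours of its components. Such an order can be built
from the innermost layers outward, since by~\eqref{eq:hard} each atom is allowed
on at least one side. Every test has been charged once.
\end{proof}

\begin{lemma}\label{lem:lower}
There is an assignment $y$ with $\Phi(y)=O(\opt\cdot\log^4k\cdot\log n)$.
\end{lemma}
\begin{proof}
Fix an optimal solution. Let $\beta_J$ be the number of its block crossings
between the first and the last meeting of $J$. Then
$\sum_J\beta_J=O(\opt\log n)$. By Theorem~\ref{thm:spines}, some order
$\sigma_J$ follows all spines of $\cF_J$ and has distance $O(\beta_J\log^2k)$
from the order of the solution at the first meeting of $J$.

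We read the bits of window $J$ from $\sigma_J$. If both parts of $A_i$ are
nonempty, we set $y(a_i^0)=0$ and $y(a_i^1)=1$. If only $P_i^s$ is nonempty, we
set both bits to $s$. Then $\sigma_J$ realizes these bits.

Let $J'$ be a half of $J$. By the triangle inequality,
$D=\delta(\sigma_J,\sigma_{J'})=O(\beta_J\log^2k)$. Cut $\sigma_J$ into
$\max(1,D)$ blocks of which $\sigma_{J'}$ is a rearrangement. Apply
Lemma~\ref{lem:select} to the laminar family of all singletons and all unions and
nonempty parts of the components of $\cF_J$. For each component $\cC$ with at
least two meetings, the branches of $U(\cC)$ are its nonempty parts and its outer
atom. So we get a set $R_\cC$ with one character from each of them, and
$\sum_\cC\ex{b(R_\cC)}\le3D$. If $\cC$ is a single meeting, let $R_\cC$ consist
of one character inside it and one outside; this adds nothing to the sum.

Restrict both $\sigma_J$ and $\sigma_{J'}$ to $R_\cC$. Rename the outer character
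to $\rho$ and the character of $P_i^s$ to $a_i^s$. If an atom has only one
nonempty part, replace its character by both copies, consecutively as in
$\sigma_\cC(y)$. This does not change the distance between the two restrictions,
which is at most $\ex{b(R_\cC)}$. The first has become $\sigma_\cC(y)$, and the
second realizes the bits of the components of $\cC\cap\cF_{J'}$. By
Theorem~\ref{thm:tests}(b), only $O(D\log^2k)=O(\beta_J\log^4k)$ tests fail for
the pair $J,J'$. Summing over all pairs proves the lemma.
\end{proof}

For Step~3, we use the following result of Agarwal et al.~\cite{acmm}. Given
weighted clauses with at most two literals on $N$ variables, the minimum weight
of violated clauses can be approximated within $O(\sqrt{\log N})$ in randomized
polynomial time.

For a test with literal sets $L_1,L_2$, we add variables $v_1,v_2$, hard clauses
$\ell\Rightarrow v_i$ for all $\ell\in L_i$, and the clause
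$\neg v_1\vee\neg v_2$ of weight~1. The constraints~\eqref{eq:hard} are hard
clauses, too. The hard clauses can be satisfied together, so a polynomial weight
ensures that the approximate solution violates none of them. For fixed $y$, the
best choice of the added variables has cost $\Phi(y)$. Hence we can minimize
$\Phi$ up to a factor of $O(\sqrt{\log N})$.

\paragraph{Runtime Analysis.}
There are $O(n)$ windows, each with at most $n$ components, and every $V_\cC$ has
at most $2k+1$ characters. So the formula has polynomial size,
$\log N=O(\log(kn))$, and all steps take polynomial time. Together with
Lemmas~\ref{lem:upper} and~\ref{lem:lower}, this proves Theorem~\ref{thm:main}.

\paragraph{Remark.}
The same ratio holds in two more general settings.

First, a start permutation may be prescribed. It is a folded order with constant
bits, and we add the tests of Theorem~\ref{thm:tests} between it and
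$\cF_{[1,n]}$. This adds $O(\opt\log^4k)$ in Lemma~\ref{lem:lower}.

Second, each time step may have a laminar family of meetings that must be
supported at once. The components of a single time step are then still single
meetings, so the proof is unchanged. For $n=2$, we get an
$O(\log^{4.5}k)$-approximation for block crossings in tanglegrams in which both
trees may be reordered and have arbitrary degrees.

\section{Measuring Transitions by Tests}\label{sec:tests}

We now prove Theorem~\ref{thm:tests}. Write $\sigma=\sigma(y)$. If $X$ splits
$R$, let the \emph{excess} $e(X,R)$ be the number of boundaries of $X\cap R$ in
$\sigma|R$, minus~2. This number is even, and it is zero exactly if $X\cap R$ is
an arc.

We regard $\rho$ as the last element of the list; its bit does not matter. Then
$\sigma|R$ is the folded order of the sublist $R$. In particular, the cyclic
orientation of three characters is given by one literal, namely the bit of the
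middle one in the list or its negation.

\begin{lemma}\label{lem:excess}
For given $X$ and $R$, we can construct tests such that the number $f$ of failed
tests always satisfies $e(X,R)/4\le f\le3e(X,R)$.
\end{lemma}
\begin{proof}
Color the characters by membership in $X$, and split the sublist $R$ into maximal
monochromatic groups $G_1,\dots,G_g$. The groups $G_1$ and $G_g$ are arcs of
$\sigma|R$. The remaining characters form a front arc and a back arc between
them. Let $u(z)=y(z)$ for $z\in X$, and $u(z)=\neg y(z)$ otherwise. For
$2\le j\le g-1$, test $j$ fails if $u$ is not constant on
$G_j\cup G_{\min(j+1,g-1)}$. Its two sets are the literals $u(z)$ and their
negations.

If $f=0$, the front arc has one color and the back arc has the other (either may
be empty). Then $e(X,R)=0$. Otherwise, cut $G_2,\dots,G_{g-1}$ after every $G_j$
whose test fails. Each of the at most $f+1$ pieces is a single group or has
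constant $u$, so its front and its back are both monochromatic. Thus $\sigma|R$
consists of at most $2f+4$ monochromatic arcs, and $e(X,R)\le2f+2\le4f$.

If a test $j\le g-2$ fails, the front or the back contains characters of both
$G_j$ and $G_{j+1}$. Two of them are consecutive and form a boundary. Hence
$f\le e(X,R)+3$. Together with a character of $G_{j-1}$ and one of $G_{j+2}$,
these two give four characters of alternating colors. If test $g-1$ fails, then
$G_{g-1}$ has characters in the front and in the back, and these alternate with
characters of $G_{g-2}$ and $G_g$. So $f>0$ implies $e(X,R)\ge2$, and
$f\le3e(X,R)$ follows.
\end{proof}

\paragraph{The Tests.}
Let $\cL$ consist of all layers, all non-root singletons, and
$V\setminus\{\rho\}$. Declare a largest child of each set \emph{heavy} and the
others \emph{light}. Each character lies in $O(\log|V|)$ light sets.

Consider a maximal path $Z_0\subset\dots\subset Z_h$ in which each $Z_{i-1}$ is
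the heavy child of~$Z_i$. Let $W_0=Z_0$, $W_i=Z_i\setminus Z_{i-1}$, and
$W_{h+1}=\{\rho\}$. Fix characters $w_i\in W_i$. For $1\le i\le j\le h$, let
\[
R[i,j]=\{w_{i-1}\}\cup W_i\cup\dots\cup W_j\cup\{w_{j+1}\}.
\]
The \emph{star} of $Z_i$ consists of $w_{i-1}$, $w_{i+1}$, and one fixed
character of each light child of $Z_i$. It is a subset of $R[i,i]$ with one
character from each branch of $Z_i$. There are three kinds of tests.
\begin{enumerate}[(T1)]
\item For each light set $Y$, the tests of Lemma~\ref{lem:excess} for $e(Y,V)$.
\item On each heavy path, halve $[1,h]$ recursively. When $[i,j]$ is split into
$[i,p]$ and $[p+1,j]$, take the tests for $e(Z_p,R[i,j])$.
\item Let $Z_i$ be the layer $X_t$ of a spine, with $t\ge2$. Then $X_{t-1}$ is a
child of $Z_i$; let $x$ be its character in the star. Read the star from
$w_{i+1}$ in the order $\sigma$. One test fails if $y'(a_t^0)=1$ and a character
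of $A_t$ precedes $x$. Another fails if $y'(a_t^1)=0$ and a character of $A_t$
follows $x$.
\end{enumerate}
The conditions in (T3) concern orientations of triples, so they are indeed tests.

\paragraph{Proof of Property (a).}
Let $X\subsetneq R$, $x\in X$, and $z\notin X$. We \emph{glue} an order of
$X\cup\{z\}$ to an order of $(R\setminus X)\cup\{x\}$ by opening the former at
$z$, deleting $z$, and substituting the result for $x$. Changing either order by
distance $D$ changes the result by at most $D$. Suppose that we glue the two
restrictions of $\sigma$, and let $R'\supseteq R\cup\{z\}$. If $e(X,R')=0$, we
get $\sigma|R$. Otherwise we get a rearrangement of $O(e(X,R'))$ arcs of
$\sigma|R$.

Start with the topmost heavy path, for which $R[1,h]=V$. Split $R[i,j]$ into
$R[i,p]$ and $R[p+1,j]$ as in (T2). From $R[i,i]$, split off the light children
$Y$ one by one, leaving the star. Each $Y\cup\{\rho\}$ is the set $R[1,h]$ of
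another heavy path, or has just two elements, and we continue there.

In the end, we are left with the stars, each in the order induced by $\sigma$. If
a test (T3) fails at a star, we move $x$ directly before or directly after
$w_{i+1}$. By~\eqref{eq:hard}, one of these choices satisfies both conditions.
Then we glue everything back together. In the result, all sets of $\cL$ are arcs,
and the branches of each are ordered like its star. So the result realizes $y'$.
Its distance from $\sigma$ is at most a constant times the sum of the tested
excesses and the number of failed tests (T3). By Lemma~\ref{lem:excess}, this is
$O(\Phi(y,y'))$.

\paragraph{Proof of Property (b).}
Let $D=\delta(\sigma,\sigma^*)$. All sets of $\cL$ are arcs of $\sigma^*$. No
test fails on a set $R$ with $\sigma|R=\sigma^*|R$, so we may assume $D>0$. Cut
$\sigma^*$ into $D$ blocks of which $\sigma$ is a rearrangement. Mark $\rho$ and
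the last character of each block. An arc of $\sigma^*$ with $\mu$ marks has at
most $\mu+1$ runs.

Thus a light set with $\mu$ marks has excess at most $2\mu$, and (T1) contributes
$O(D\log|V|)$. If the top $Z_h$ of a heavy path has no mark, then $R[1,h]$ meets
at most two blocks, and none of the tests (T2) and (T3) of the path fails.

Otherwise, consider an interval $[i,j]$ of the halving. Let $\mu$ be the number
of marks in $W_{i-1}\cup\dots\cup W_{j+1}$. This set consists of at most two arcs
of $\sigma^*$ and possibly $\rho$, so $R[i,j]$ meets at most $2+\mu$ blocks. If
$\mu=0$, the two orders agree on $R[i,j]$. In any case, $O(\mu)$ tests fail for
$[i,j]$. At each depth of the halving, a mark is counted at most three times. So
the path contributes $O(\log|V|)$ times the number of marks in $Z_h$. Each mark
lies in $O(\log|V|)$ tops, which gives $O(D\log^2|V|)$ in total.\qed

\section{Computing Spines}\label{sec:spines}

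It remains to prove Theorem~\ref{thm:spines}. We say that a spine of $\cC$ has
\emph{distortion}~$\gamma$ if the following holds. For every set $R$ that meets
all atoms of $\cC$, including the outer one, and every frame $(\pi,r)$ of the
traces of $\cC$ on $R$, some order of $R$ at distance at most $\gamma\ex r$ from
$\pi$ follows the spine. Our constructions depend only on the atoms and not on
their sizes. When bounding the distortion, we may therefore take $R$ as the
ground set $V$.

We first reduce the theorem to single components. Then we show how to cut a
component into few simple regions. We use this twice: for components that have a
valid order, and then for all others.

\subsection{From Components to Families}

\begin{lemma}\label{lem:assemble}
Suppose that every component of a family has a spine, of distortion $\gamma\ge1$
if the component has at least two meetings. Then, for every frame $(\pi,r)$ of
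the family, some order at distance $O(\gamma\ex r)$ from $\pi$ follows all
spines.
\end{lemma}
\begin{proof}
Let $\cL$ be the laminar family of the unions of the components and the non-root
singletons. We first find a frame $(\sigma,r')$ in which all members of $\cL$ are
arcs, with $\ex{r'}$ and $\delta(\pi,\sigma)$ in $O(\ex r)$. If $r\le2$, then
$\pi$ is valid, and we can take $(\pi,r)$.

So let $r\ge3$. Make $\{\rho\}$ a block of its own, and mark both ends of every
block. Call a set marked if it contains a mark. An unmarked meeting is an
interval of a block, and hence so is an unmarked union.

Let $U=U(\cC)$ be a marked non-singleton. Every run of $U$ contains a mark:
otherwise, each meeting of $\cC$ that meets this run lies in it, and by
connectivity the run is all of $U$. So each run is a whole block, a prefix, or a
suffix. Each child $Y$ of $U$ lies in a meeting $S_Y\in\cC$. If a proper prefix
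or suffix run of $U$ has its mark in $Y$, then $S_Y\subseteq U$ has a proper
prefix or suffix run at the same mark. By Observation~\ref{obs:frame}(b), $U$ has
at most $c$ proper prefix runs and at most $c$ proper suffix runs, where $c$ is
the number of its marked children.

The marked members of $\cL$ with the same marks form a chain
$U_1\subset\dots\subset U_h$. There are $O(r)$ chains, and their lowest members
have $O(r)$ marked children in total. For $i\ge2$, the only marked child of $U_i$
is $U_{i-1}$, so all marks of $U_i$ lie in one meeting $S\subseteq U_i$. A block
with both ends in $S$ lies in $S$, because $\rho\notin S$. Therefore
$U_2,\dots,U_h$ consist of the same whole blocks, together with growing prefixes
of at most one block and growing suffixes of at most one block.

Call $V$ and the sets $U_1,U_2,U_h$ of each chain \emph{special}. Cut the blocks
at all boundaries of special sets. This gives $r'=O(r)$ segments. By laminarity,
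no unmarked union is cut, and $U_h\setminus U_2$ consists of at most two
segments, one extending the suffix and one extending the prefix. We arrange the
special sets bottom-up. For $h>2$, we obtain $U_h$ by putting the first of these
segments before $U_2$ and the second after it. Every other special set is an
arbitrary concatenation of its maximal special proper subsets and its remaining
segments. This yields $\sigma$, with the segments as blocks.

Now apply Lemma~\ref{lem:select} to $\cL$ and $(\sigma,r')$. Let $\cC$ have at
least two meetings. Each branch of $U=U(\cC)$ lies in one atom of $\cC$, so $R_U$
meets all atoms. Hence an order at distance at most $\gamma\ex{b(R_U)}$ from
$\sigma|R_U$ follows the spine. We rearrange the branches of $U$ accordingly.
This changes equally many successors and does not affect the order of the
branches of any other set. The total change is at most $3\gamma\ex{r'}$.
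\end{proof}

\subsection{Cutting a Component into Regions}

Let $\cC$ be a component with at most $k+1$ atoms. Suppose that some unions of
atoms are declared \emph{good}, among them all single atoms.

\begin{lemma}\label{lem:regions}
With polynomial time and polynomially many queries for goodness, we can partition
$V$ into good sets, called \emph{regions}, with the following property. Let
$(\pi,r)$ be any frame of $\cC$ such that every union of atoms that meets at most
two blocks is good. Then the regions have $O(r\log k)$ runs in total. Moreover,
they form $O(r\log k)$ arcs in every valid order of $\cC$.
\end{lemma}
\begin{proof}
We call the following procedure with $R=V$. If $R$ is good, output it. Otherwise,
each meeting that splits $R$ has two sides within $R$; its \emph{minor side} is
one with at most half of the atoms of $R$. The minor sides cover all but at most
one atom of $R$, since any two atoms are separated by a meeting.

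In this proof, sets are \emph{connected} if their intersection graph is, and a
\emph{cluster} is the union of a maximal connected subfamily. Choose an
inclusion-minimal family $\cM$ of minor sides that has the same clusters as the
family of all minor sides. Set $W=R$.

While the traces of $\cM$ on $W$ have a cluster that is not good, perform a
\emph{round}. Enumerate the traces $T_1,T_2,\dots$ in this cluster so that every
initial part is connected. Let $j$ be minimal such that $T_1\cup\dots\cup T_j$ is
not good. Output $Q=T_1\cup\dots\cup T_{j-1}$ if it is nonempty, recurse on
$P=T_j\setminus Q$, and remove $Q\cup P$ from~$W$. After the last round, output
the remaining \emph{final} clusters and the uncovered atom, if any. The recursion
has depth $O(\log k)$.

\emph{Global members.} Consider a call in which $R$ is not good, and restrict the
frame to $R$. It has $b=b(R)\ge3$ blocks. Call a member of $\cM$ \emph{local} if
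it lies in one block and \emph{global} otherwise. Each run of a global member
contains an end of a restricted block.

There are fewer than $4b$ global members. Indeed, for each of the $2b$ ends, keep
a global member with the longest run at that end, if there is one. The kept
members cover all global members. Keeping at most $2b-1$ further ones restores
the clusters of the global members. By minimality, there are no others.

Consider the union of a connected subfamily of $\cM$ with $g$ global members. If
$g=0$, it is an interval of a restricted block. If $g>0$, each of its runs
contains a run of a global member. So it separates at most $\max(2,2g)$ links
inside $R$.

\emph{Rounds.} Each round involves a global member, as otherwise $Q\cup P$ lies
in one block and is good. The members involved are disjoint from $W$ afterwards.
So the rounds of the call separate $O(b)$ links in total.

The set $P$ is the trace of one side of a meeting on $W'=W\setminus Q$. Hence at
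most two blocks meet both $P$ and $W'\setminus P$. With
$\varphi(X)=\max(0,b(X)-2)$, this implies
\[
\varphi(P)+\varphi(W'\setminus P)\le\varphi(W')\le\varphi(W).
\]
So the sum of $\varphi(R)$ over the calls at any one depth is at most $r$. If $R$
is not good, then $b(R)\le3\varphi(R)$. The sum of $b(R)$ over all such calls is
therefore $O(r\log k)$, and all rounds together separate $O(r\log k)$ links. The
sets $Q$, the good sets~$R$, and the final sets $W$ of all calls partition $V$.
They thus have $O(r\log k)$ runs in the original frame.

\emph{Final clusters.} Fewer than $4b$ final clusters of a call involve a global
member. Over all calls, $O(r\log k)$ final clusters contain an end of a run of
their set $W$ in the original frame. We claim that each call has at most one
other final cluster~$K$.

Such a $K$ is an interval of an original block, and both its neighbors lie in
$W\setminus K$. A member of $\cM$ that meets $K$ is local and avoids these
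neighbors, so it lies in $K$. By the choice of $\cM$, every minor side that meets
$K$ lies in $K$. Let $S\subseteq K$ be a minor side. Its two boundaries are
links, so it is an entire side of its meeting. A meeting that crosses $S$ splits
$S$, so its minor side meets $K$ and lies in $K$. As $\cC$ is a component, all
minor sides lie in $K$. This proves the claim.

Thus there are $O(r\log k)$ final clusters, and they separate $O(r\log k)$
further links. This bounds the number of runs, and also the number of regions.

Finally, let $\tau$ be valid. Each set $Q$, each set $P$, and each final cluster
is an arc of $\tau$ restricted to the set from which it is removed. So each
removal separates at most two gaps of $\tau$, and there are $O(r\log k)$
removals.
\end{proof}

\subsection{Spines of Small Distortion}

We bound the distortion with the following observation. It follows by
concatenating the decreasing sequences from the last piece to the first, and then
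the increasing sequences from the first piece to the last.

\begin{observation}\label{obs:fold}
Append the outer atom to a spine and cut this list into intervals, called
\emph{pieces}. Suppose that $\pi$ is cut into $D$ segments, each within one
piece. Suppose that the segments of each piece can be concatenated into at most
two sequences, one weakly decreasing and one weakly increasing along the list.
Then some order at distance at most $D$ from $\pi$ follows the spine.
\end{observation}

Even if a component has a valid order, a solution with few block crossings can be
far from all valid orders. For example, all prefixes of $1,\dots,k$ can meet, and
after one block crossing all suffixes, while the odd and the even characters run
in opposite directions. The next lemma shows that such folding is essentially all
that can happen.

\begin{lemma}\label{lem:valid}
Let $\cC$ be a component with at least two meetings, and let $\tau$ be a valid
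order that lists its atoms as $B_0,B_1,\dots,B_q$, where $B_0$ is the outer atom.
For every $j\ge1$, the spine $B_j,B_{j-1},\dots,B_1,B_{j+1},\dots,B_q$ has
distortion $O(\log k)$.
\end{lemma}
\begin{proof}
In $\tau$ and its restrictions, we consider only gaps between different atoms.
Each is a boundary of a meeting. Let $(\pi,r)$ be a frame. If $r\le2$, then $\pi$
is valid, and it follows the spine by Lemma~\ref{lem:comp}(b).

Let $r\ge3$. For the analysis only, call $R$ good if $\pi|R$ is valid for the
traces on~$R$. By Observation~\ref{obs:frame}(a), Lemma~\ref{lem:regions}
applies. Consider a region $R$ with at least two atoms. Call a gap of $\tau|R$ a
\emph{hub} if it is not a gap of $\tau$, if it is next to $B_0$, or if it lies
between $B_j$ and $B_{j+1}$. Let $h\ge1$ be the number of hubs. The sum of $h$
over all regions is $O(r\log k)$.

We claim that every component $\cD$ of the traces that split $R$ has a boundary
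at a hub. Suppose not, and let $S$ be a meeting with trace in $\cD$. Its two
boundaries in $\tau|R$ are its boundaries in $\tau$, and the atoms next to them
lie in $R$. If a meeting $S'$ crosses $S$, each of the four resulting parts
contains one of these atoms. So the traces cross as well. By connectivity, all
meetings have their traces in $\cD$. But then every gap of $\tau|R$, including
every hub, is a boundary in $\cD$. This is a contradiction.

Choose one such hub for each component. For each non-hub gap $g$, choose a
component with a boundary at $g$, and let $\eta(g)$ be its hub. Draw $\tau|R$ on
a circle, and draw a chord from $g$ to $\eta(g)$. By Lemma~\ref{lem:comp}(b),
both sides of this chord are arcs of $\pi|R$.

No two of these chords cross. Chords of the same component share their hub. The
traces of one component, drawn as chords, form a connected set in the open disk.
These sets are disjoint for different components, so the boundaries of different
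components do not interleave.

The hubs divide the other gaps into at most $h$ stretches. Call a maximal
sequence of consecutive gaps of a stretch with the same value of $\eta$ a
\emph{fan}. Different fans of one stretch have different hubs, since the chord of
a gap between them would otherwise cause a crossing. So the fans are the edges of
a simple planar bipartite graph on the stretches and the hubs. There are at most
$4h$ of them.

The chords of a fan cut off nested sets $Y_0\subset\dots\subset Y_l\subsetneq R$.
Their successive differences are single atoms, which are consecutive in the
spine, forward or backward. We make these atoms a piece. All $Y_i$ are arcs of
$\pi|R$, so $Y_l\setminus Y_0$ consists of at most one decreasing and one
increasing arc of $\pi|R$.

Each of the $O(h)$ remaining atoms of $R$ is a piece of its own. Any $s$ atoms
are pairwise separated by some $s-1$ meetings, and each meeting has at most two
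boundaries in $\pi|R$. So only $O(h)$ gaps of $\pi|R$ lie between two different
remaining atoms.

Cut $\pi$ at the ends of the runs of all regions, at the ends of the two arcs of
each fan, and at the gaps just counted. Regions that are single atoms are pieces,
too. We get $O(r\log k)$ segments, and Observation~\ref{obs:fold} applies.
\end{proof}

\begin{lemma}\label{lem:general}
For every component $\cC$ with at least two meetings, we can compute a spine of
distortion $O(\log^2k)$ in polynomial time.
\end{lemma}
\begin{proof}
Call $R$ good if the traces on $R$ have a valid order. To test this, fix an atom
of $R$, take one of its characters as the root, and replace each trace by its
side that avoids this atom. What remains is the consecutive-ones problem on the
atoms, which can be solved in polynomial time~\cite{bl}. If $V$ is good, we use
Lemma~\ref{lem:valid}. Otherwise every frame has at least three blocks, and we
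compute regions by Lemma~\ref{lem:regions}.

Consider a region $R$, rooted as above, and the components of the nonempty traces
on $R$. They have valid orders. We give each the spine of Lemma~\ref{lem:valid},
or its only spine if it is a single set. If another component is nested in it, we
start the spine at an inner atom that contains a nested component. Let $\cL_R$ be
the laminar family formed by $R$ and all layers of these spines, viewed as a
tree.

From now on, ``atom'' refers to $\cC$. A member of $\cL_R$ \emph{owns} the atoms
that lie in it but in no smaller member. Two atoms of $R$ are separated by a
trace, and hence by a layer of its component. So each member owns at most one
atom. We list the owned atoms in a post-order traversal of $\cL_R$, region after
region, and then delete the outer atom of $\cC$. This is our spine.

Let $(\pi,r)$ be a frame, and let $s(R)$ be the number of runs of $R$. By
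Observation~\ref{obs:frame}(a) and Lemma~\ref{lem:regions},
$\sum_Rs(R)=O(r\log k)$. We claim that $\cL_R$ has at most $2s(R)$ leaves.

This is clear if $\cL_R=\{R\}$. Otherwise, by our choice of where to start the
spines, each leaf is the first layer of a component $\cD$ in which no other
component is nested. Such components have disjoint unions, so at most $2s(R)$ of
them contain an end of a run of $R$. Suppose that $U(\cD)$ contains no such end.
Then each $S\in\cD$ has a run whose two neighbors lie in the same block and in
$R\setminus S$. By Observation~\ref{obs:frame}(b), this run is all of $S$ and is
an entire side of its meeting. A meeting that crosses $S$ splits $S$. It also
separates the two neighbors, as otherwise one of its sides would lie in $S$. So
its trace crosses $S$ on $R$. By connectivity, all meetings have their traces in
$\cD$. Then $\cL_R$ has one leaf, and the claim follows.

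By Lemmas~\ref{lem:assemble} and~\ref{lem:valid}, there is an order $\sigma_R$ of
$R$ at distance $O(s(R)\log k)$ from $\pi|R$ in which all members of $\cL_R$ are
arcs. By the claim, we can partition the tree $\cL_R$ into $O(s(R))$ upward paths
in which every member except the lowest has exactly one child. We let $R$ form a
path of its own. Cut $\sigma_R$ at the boundaries of the lowest and the highest
member of each path.

The atom owned by the lowest member of a path is a union of the resulting
segments; we make it a piece. The other atoms owned along the path are
consecutive in our list, and we make them a piece as well. Since the members of
the path are nested arcs, this piece consists of at most one decreasing and one
increasing segment. With $O(1)$ further cuts, the outer atom of $\cC$ becomes a
piece of its own and can be moved to the end of the list.

Finally, cut $\pi$ at the ends of the runs of the regions, after each character
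whose successors in $\pi|R$ and $\sigma_R$ differ, and at the cuts made in
$\sigma_R$. This gives $\sum_RO(s(R)\log k)=O(r\log^2k)$ segments, and
Observation~\ref{obs:fold} applies.
\end{proof}

Lemmas~\ref{lem:assemble} and~\ref{lem:general} prove Theorem~\ref{thm:spines}.
This completes the proof of Theorem~\ref{thm:main}.

\appendix

\section{Preliminaries: Proofs}\label{app:prelim}

\begin{proof}[Observation~\ref{obs:dist}]
A block crossing changes the successors of the last characters of the two
intervals and of the character before them. For the converse, read $\pi$ and
$\sigma$ from the root. After their longest common prefix, take the maximal
common interval that comes next in $\sigma$, and move it to this place in $\pi$.
All three successors that change were wrong, and at least one becomes right.
\end{proof}

\begin{proof}[Lemma~\ref{lem:comp}]
(a) Meetings avoid the root, so two meetings that do not cross are disjoint or
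nested. Suppose that $S'\in\cD$ lies in $S\in\cC$. A meeting of $\cD$ that
crosses $S'$ meets $S$ and cannot contain it, so it lies in $S$. By connectivity,
$U(\cD)\subseteq S$.

If the unions intersect, such a pair $S'\subsetneq S$ exists, up to exchanging
the two components. No meeting of $\cC$ lies in a meeting of $\cD$, since the
latter would then contain $U(\cC)$ and be a proper subset of $S$. So every
meeting of $\cC$ contains $U(\cD)$ or is disjoint from it.

(b) Call a pair of gaps of $\tau$ \emph{forced} if the two sets between them are
arcs in every valid order. Two crossing arcs divide a cycle into four arcs.
Hence, if two forced pairs cross, all pairs among their four gaps are forced. Add
the meetings one by one so that each crosses an earlier one. Suppose that all
pairs of earlier boundaries are forced, and let the new meeting have boundaries
$g,g'$. There are earlier boundaries strictly on both sides of $\{g,g'\}$. So
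each earlier boundary $p\notin\{g,g'\}$ lies in a forced pair that crosses
$\{g,g'\}$. Thus $\{p,g\}$ and $\{p,g'\}$ are forced.
\end{proof}

\begin{proof}[Observation~\ref{obs:frame}]
(a) The orders $\pi|R$ and $\sigma|R$ are arrangements of the same $b(R)$
restricted blocks. They can differ only in the successors of the last characters
of these blocks, and they coincide if $b(R)\le2$.

(b) The side is an arc in a rearrangement of the blocks. Unless it stays within
one block, it runs through a suffix of a block, then through whole blocks, and
ends with a prefix of a block.
\end{proof}

\begin{proof}[Lemma~\ref{lem:select}]
This is clear for $r\le2$. Otherwise, mark the last character of each block. If a
branch of $X$ has no mark, then its first character and the first character of
the next branch lie in the same block. So $b(R_X)$ is at most the number of
marked branches of $X$. View $\cL\cup\{V,\{\rho\}\}$ as a tree. This number is
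the degree of $X$ in the subtree spanned by the $r$ marked leaves, or it is~1. In
a tree with $r$ leaves, the degrees that are at least~3 sum to at most $3(r-2)$.
\end{proof}

\section{Open Problems}\label{app:open}

A gap remains between Theorems~\ref{thm:main} and~\ref{thm:hard}.
\begin{itemize}
\item Can SBCM be approximated within $O(\sqrt{\log(kn)})$, like \textsc{Min
UnCut}? Our reduction loses $O(\log^2k)$ for the spines, $O(\log^2k)$ for the
tests, and $O(\log n)$ for the windows.
\item Is there a constant-factor approximation if reversing a bundle also counts
as one operation? The proof of Theorem~\ref{thm:hard} does not apply to this
variant.
\item Is SBCM fixed-parameter tractable in the number of block crossings alone?
\end{itemize}

\end{document}
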